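\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tP}{\mathtt{P}}
\newcommand{\HomS}{\mathsf{Hom}_{\mathrm{S}}(\Gamma,\sH)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[The pressure metric via traces]{The Pressure Metric on the Margulis Multiverse via Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
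We give a short proof of Ghosh's theorem that the pressure form on the moduli space of Margulis spacetimes without cusps is an analytic Riemannian metric on every level set of the entropy and degenerates only along rescalings. Analyticity comes from the Schwarz lemma, and non-degeneracy from one computation with traces of $2\times2$ matrices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Margulis \cite{Ma} discovered that a free group $\Gamma$ of finite rank $n\geqslant2$ admits proper affine actions on $\R^3$. The quotients are known as \emph{Margulis spacetimes}, and by Fried--Goldman \cite{FG} they carry flat Lorentzian metrics. Let $\cM$ be the space of conjugacy classes of injective homomorphisms
\[\rho:\Gamma\longrightarrow\sG:=\mathsf{SO}^0(2,1)\ltimes\R^3\]
which act freely and properly and whose linear part has discrete image with no parabolic elements. This is the moduli space of Margulis spacetimes \emph{without cusps}.

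Each $\gamma\neq1$ determines a closed geodesic of length $|\alpha_\gamma(\rho)|$, where $\alpha_\gamma$ is the Margulis invariant. Write $\mathsf{O}(\Gamma)$ for the set of conjugacy classes of non-trivial elements which are not proper powers, and put $R_T(\rho):=\{[\gamma]\in\mathsf{O}(\Gamma): |\alpha_\gamma(\rho)|\leqslant T\}$. The \emph{entropy} and the \emph{intersection} are
\[h_\rho:=\lim_{T\to\infty}\frac{\log\#R_T(\rho)}{T},\qquad
I(\rho,\rho'):=\lim_{T\to\infty}\frac1{\#R_T(\rho)}\sum_{[\gamma]\in R_T(\rho)}\frac{|\alpha_\gamma(\rho')|}{|\alpha_\gamma(\rho)|}.\]
The \emph{pressure form} $\tP_\rho$ is the Hessian at $\rho'=\rho$ of
\[J_\rho(\rho'):=\frac{h_{\rho'}}{h_\rho}\,I(\rho,\rho').\]
We will see that the limits exist for $\rho'$ near $\rho$ and that $\rho$ is a critical point of $J_\rho$, so this definition makes sense. The level set $\cM_k:=\{h=k\}$ is the \emph{Margulis multiverse} of entropy $k$. Our aim is a new proof of the two main theorems of \cite{Gh1}.

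\begin{theorem}[Ghosh]\label{main1}
For every $k>0$, the set $\cM_k$ is an analytic hypersurface of the analytic manifold $\cM$, and $\tP$ restricts to an analytic Riemannian metric on $\cM_k$.
\end{theorem}

\begin{theorem}[Ghosh]\label{main2}
At every point of $\cM$ the signature of $\tP$ is $(\dim\cM-1,0)$. Its kernel is the direction in which the translation part is rescaled.
\end{theorem}

Pressure metrics go back to McMullen \cite{Mc} and Bridgeman--Taylor \cite{BT}, and were extended to Anosov representations by Bridgeman--Canary--Labourie--Sambarino \cite{BCLS}. Their method reduces both theorems to two statements:
\begin{enumerate}
\item[(A)] the numbers $|\alpha_\gamma(\rho)|$ are the periods of a positive H\"older function which depends analytically on $\rho$;
\item[(B)] a tangent vector to $\cM$ killed by every $\sD\alpha_\gamma$ is zero.
\end{enumerate}
In \cite{Gh1}, statement (A) rests on the Anosov structure of Margulis spacetimes \cite{Gh0} and on a deformation theory for Anosov representations into the non-semisimple group $\sG$. Statement (B) is obtained by differentiating the limit of $\alpha_{\gamma^m\eta^m}-\alpha_{\gamma^m}-\alpha_{\eta^m}$ and then applying rigidity results from \cite{BCLS} and from Charette--Drumm \cite{CD}. Ghosh later gave a second proof \cite{Gh2}, which, unlike ours, also covers higher dimensions. It uses the Gromov flow and the general theory of Anosov representations for (A). For (B) it writes $\alpha^2$ as a rational function on $\sG$ and adapts a rigidity argument of Margulis.

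We work instead with the formula $\alpha_\gamma=\sD\ell_\gamma$ of Goldman--Margulis \cite{GM}, where $\ell_\gamma$ is hyperbolic length. It turns (A) and (B) into statements about Schottky groups. The function in (A) is then an average of the derivative of the usual Schottky potential (Proposition \ref{potential}). For (B) we differentiate the trace of $\gamma^m\eta$ twice and read off the coefficient of $m^2$ (Lemma \ref{key}). This takes no limits and no estimates, and it invokes no rigidity theorem. Apart from classical facts on Schottky groups, we quote two results, both of which are also needed in \cite{Gh1,Gh2}: the properness criterion of Goldman--Labourie--Margulis, and thermodynamic formalism, here only for a subshift of finite type.

Several ingredients are borrowed. The Schottky potential and its analyticity are standard \cite{Ru2,Mc}, and positivity is obtained by averaging as in \cite{GL}. Expansions along words such as $\gamma^m\eta$ are used for pressure metrics in \cite{Br,BCLS,BCS} and for Margulis invariants in \cite{Go,CD}. Identity \eqref{ode} below is a differentiated form of the rationality of $\alpha^2$ used in \cite{Gh2}. The deduction of the theorems from (A) and (B) in Section \ref{sec:pressure} follows \cite{Mc,BCLS,Gh1}. Our contribution is the proof of (B) in Subsection \ref{sec:trace} and the reduction of (A) to the Schottky potential.

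\section{Background}

\subsection{Hyperbolic geometry}

Let $\sH:=\mathsf{PSL}(2,\R)\cong\mathsf{SO}^0(2,1)$ and fix a basis $\gamma_1,\dots,\gamma_n$ of $\Gamma$. A homomorphism $\varrho:\Gamma\to\sH$ is \emph{Schottky} if it is injective and its image is discrete with no parabolic elements. Such homomorphisms form an open subset $\HomS$ of $\sH^n$, and they have the following description.

\begin{theorem}[see \cite{Bu}]\label{discs}
Let $\varrho$ be Schottky. There are a set $S$, made of a basis of $\Gamma$ and its inverses, and disjoint closed round discs $D_p\subset\widehat\C$ $(p\in S)$, symmetric about the real line, such that $\varrho(p)$ maps the complement of $D_{p^{-1}}$ onto the interior of $D_p$.
\end{theorem}

We lift $\varrho$ to $\mathsf{SL}(2,\R)$ by giving each $\varrho(\gamma_i)$ positive trace. For $\gamma\neq1$ the element $\varrho(\gamma)$ is hyperbolic, and its translation length $\ell_\gamma(\varrho)>0$ satisfies
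\begin{equation}\label{cosh}
\tr\varrho(\gamma)=\pm2\cosh(\ell_\gamma(\varrho)/2).
\end{equation}
Non-commuting elements of a Schottky group share no fixed point. So if $\varrho(\gamma)$ is diagonal and $\eta$ does not commute with $\gamma$, then both off-diagonal entries of $\varrho(\eta)$ are non-zero.

Let $\cF\subset\HomS$ be the analytic submanifold defined by
\[\varrho(\gamma_1)=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix}\ \text{ for some }\lambda>1,\qquad
\varrho(\gamma_2)=\begin{pmatrix}*&\pm1\\ *&*\end{pmatrix}.\]
To conjugate a Schottky representation into $\cF$, we diagonalize $\varrho(\gamma_1)$ and then conjugate by a diagonal matrix. The conjugating element of $\sH$ is unique and depends analytically on $\varrho$. Hence conjugation is an analytic diffeomorphism
\begin{equation}\label{slice}
\sH\times\cF\longrightarrow\HomS.
\end{equation}
The next lemma is classical.

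\begin{lemma}\label{span}
If $v\in\sT_\varrho\cF$ and $\sD\ell_\gamma(v)=0$ for all $\gamma\neq1$, then $v=0$.
\end{lemma}

\begin{proof}
Call a function on $\cF$ \emph{stationary} if its derivative along $v$ vanishes. By \eqref{cosh}, all traces are stationary, and so is $\lambda$. Write $\varrho(\gamma)=\left(\begin{smallmatrix}a_\gamma&b_\gamma\\c_\gamma&d_\gamma\end{smallmatrix}\right)$. The traces of $\varrho(\gamma)$ and $\varrho(\gamma_1\gamma)$ are $a_\gamma+d_\gamma$ and $\lambda a_\gamma+\lambda^{-1}d_\gamma$, so $a_\gamma$ and $d_\gamma$ are stationary for every $\gamma$. Hence so is $b_\gamma c_\eta=a_{\gamma\eta}-a_\gamma a_\eta$ for all $\gamma,\eta$. As $b_{\gamma_2}=\pm1$, every $c_\eta$ is stationary. As $c_{\gamma_2}\neq0$, every $b_\gamma$ is then stationary. Thus all matrix entries are stationary and $v=0$.
\end{proof}

\subsection{Margulis spacetimes}

We identify Minkowski space with $\mathfrak{sl}(2,\R)$, equipped with the form $\langle X\mid Y\rangle:=2\tr(XY)$ and the adjoint action of $\sH$. A hyperbolic element $g\in\sH$ of translation length $\ell$ equals $\exp(\ell\,\nu(g))$ for a unique unit spacelike vector $\nu(g)$, which is fixed by $\mathrm{Ad}(g)$. If $\rho(\gamma)=(g,X)\in\sG$, the \emph{Margulis invariant} is
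\[\alpha_\gamma(\rho):=\langle X\mid\nu(g)\rangle.\]
It is unchanged when $\rho$ is conjugated in $\sG$.

The map sending $\dot g\in\sT_g\sH$ to $(g,\dot gg^{-1})$ is an isomorphism from the tangent group $\sT\sH$ onto $\sG$. So the homomorphisms $\Gamma\to\sG$ with Schottky linear part form the tangent bundle $\sT\HomS$. The derivative of \eqref{slice} is the conjugation map
\[\sG\times\sT\cF\longrightarrow\sT\HomS,\]
which is therefore an analytic diffeomorphism. Thus the space of conjugacy classes of these homomorphisms is $\sT\cF$. The linear part of a point of $\cM$ is Schottky, since its kernel is an abelian normal subgroup of $\Gamma$ and hence trivial. From now on we regard $\cM$ as a subset of $\sT\cF$ and write $\rho=(\varrho,u)$ with $u\in\sT_\varrho\cF$.

In these terms the formula of Goldman--Margulis \cite{GM} reads
\begin{equation}\label{GM}
\alpha_\gamma(\varrho,u)=\sD\ell_\gamma(u).
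\end{equation}
To check it, write a path through $g$ as $k_s\exp(\ell_s\nu(g))k_s^{-1}$ with $k_0=1$. Then $\dot gg^{-1}=\dot\ell\,\nu(g)+(1-\mathrm{Ad}(g))\dot k$, and the last term is orthogonal to $\nu(g)$.

\begin{theorem}[{Goldman--Labourie--Margulis \cite{GLM}; in this form, \cite[Theorem 1.1]{DGK}}]\label{GLM}
A point $\rho=(\varrho,u)$ of $\sT\cF$ acts properly on $\R^3$ if and only if, possibly after replacing $u$ by $-u$,
\begin{equation}\label{proper}
\inf_{\gamma\neq1}\frac{\alpha_\gamma(\rho)}{\ell_\gamma(\varrho)}>0.
\end{equation}
\end{theorem}

Let $\cM^+\subset\sT\cF$ be the set where \eqref{proper} holds. A proper action of a torsion-free group is free, so $\cM$ is the disjoint union of $\cM^+$ and its image under $u\mapsto-u$. This involution preserves every $|\alpha_\gamma|$. It is therefore enough to prove both theorems on $\cM^+$.

\subsection{Thermodynamic formalism}

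Let $S$ consist of a basis of $\Gamma$ and its inverses. The infinite reduced words $x=x_0x_1\cdots$ in $S$ form a mixing subshift of finite type $\Sigma$, with shift map $\sigma$. Given $\theta\in(0,1)$, we put two words at distance $\theta^j$ if they first differ at index $j$. Let $\cC_\theta$ be the Banach algebra of real Lipschitz functions on $\Sigma$.

Each $\gamma\neq1$ is conjugate to a cyclically reduced word, whose length we denote by $|\gamma|$. Repeating this word gives a periodic point $x\in\Sigma$. The \emph{period} of $f\in\cC_\theta$ at $\gamma$ is
\[f[\gamma]:=\sum_{j=0}^{|\gamma|-1}f(\sigma^jx).\]
This construction identifies $\mathsf{O}(\Gamma)$ with the set of periodic orbits of $\sigma$. We write $\cP(\phi)$ for the topological pressure of $\phi\in\cC_\theta$ and $\mu_\phi$ for its equilibrium state, a $\sigma$-invariant probability measure.

\begin{theorem}[Bowen, Ruelle, Parry--Pollicott]\label{thermo}
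Let $\phi,f,g\in\cC_\theta$.
\begin{enumerate}
\item The map $\cP:\cC_\theta\to\R$ is analytic, and $\sD\cP_\phi(g)=\int g\,d\mu_\phi$.
\item If $\int g\,d\mu_\phi=0$, then $\sD^2\cP_\phi(g,g)\geqslant0$, with equality if and only if all periods of $g$ vanish.
\item If $f>0$, then $\cP(-hf)=0$ for exactly one real number $h$, and $h>0$. With $R_T:=\{[\gamma]\in\mathsf{O}(\Gamma): f[\gamma]\leqslant T\}$, we have as $T\to\infty$
\[\frac{\log\#R_T}{T}\longrightarrow h,\qquad
\frac1{\#R_T}\sum_{[\gamma]\in R_T}\frac{g[\gamma]}{f[\gamma]}\longrightarrow\frac{\int g\,d\mu_{-hf}}{\int f\,d\mu_{-hf}}.\]
\end{enumerate}
\end{theorem}

For (1) and (2) see \cite[Chapters 3 and 4]{PP} and \cite{Ru1}. Part (3) states the growth and equidistribution of closed orbits for the suspension flow with roof $f$; see \cite{Bo,Po}, \cite[Chapters 6 and 7]{PP} and the summary in \cite[Section 3]{BCLS}.

\section{Deformation theory}

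\subsection{Analyticity of limit maps}

Fix $\varrho_0\in\cF$, and take $S$ and the discs $D_p$ from Theorem \ref{discs}. After a real M\"obius change of coordinate on $\widehat\C$, no $D_p$ contains $\infty$. We use this coordinate in this subsection and the next.

\begin{lemma}\label{limit}
There are $\theta\in(0,1)$ and an analytic map $\varrho\mapsto\xi_\varrho\in\cC_\theta$, defined near $\varrho_0$ in $\cF$, such that
\begin{equation}\label{equiv}
\xi_\varrho(x)=\varrho(x_0)\,\xi_\varrho(\sigma x).
\end{equation}
If $x$ repeats the cyclically reduced word $\gamma$, then $\xi_\varrho(x)$ is the attracting fixed point of $\varrho(\gamma)$, and $\ell_\gamma(\varrho)\geqslant|\gamma|\log(1/\theta)$.
\end{lemma}

\begin{proof}
Let $B_p$ be the interior of $D_p$ and $z_p\in\R$ its centre. For $q\neq p^{-1}$, the set $\varrho_0(p)D_q$ is a compact subset of $B_p$. So there are closed discs $K_p\subset B_p$ centred at $z_p$, and a neighbourhood $\Omega$ of $\varrho_0$ in the complex manifold $\mathsf{PSL}(2,\C)^n$, such that $\varrho(p)D_q\subset K_p$ for all $\varrho\in\Omega$ and $q\neq p^{-1}$. By the Schwarz lemma, all these maps $\varrho(p):B_q\to B_p$ contract the hyperbolic metrics by a common factor $\kappa<1$. Put
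\[\xi^m_\varrho(x):=\varrho(x_0\cdots x_{m-1})\,z_{x_m}\in K_{x_0}.\]
The points $z_{x_m}$ and $\varrho(x_m)z_{x_{m+1}}$ both lie in $K_{x_m}$, and Euclidean distance in $B_p$ is at most a constant times hyperbolic distance. Hence
\[|\xi^{m+1}_\varrho(x)-\xi^m_\varrho(x)|\leqslant C\kappa^m\]
with $C$ independent of $m$, $x$ and $\varrho$. This difference depends only on the letters $x_0,\dots,x_{m+1}$, so its Lipschitz constant is at most $2C\kappa^m\theta^{-m-1}$.

Fix $\theta\in(\kappa,1)$. The holomorphic maps $\xi^m:\Omega\to\cC_\theta\otimes\C$ then converge uniformly, so their limit $\xi$ is holomorphic. It is real-valued when $\varrho$ is real, and it satisfies \eqref{equiv} because $\xi^{m+1}_\varrho(x)=\varrho(x_0)\xi^m_\varrho(\sigma x)$.

If $x$ repeats $\gamma$, then $\varrho(\gamma)$ fixes $\xi_\varrho(x)$ and contracts $B_{x_0}$ into itself by the factor $\kappa^{|\gamma|}$. So this fixed point is attracting, and its multiplier $e^{-\ell_\gamma(\varrho)}$ is at most $\theta^{|\gamma|}$.
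\end{proof}

\subsection{Analyticity of potentials}

We can now prove statement (A).

\begin{proposition}\label{potential}
Let $\rho_0=(\varrho_0,u_0)\in\cM^+$. On some neighbourhood $W$ of $\rho_0$ in $\sT\cF$ there is an analytic map $\rho\mapsto f_\rho\in\cC_\theta$ such that
\[f_\rho>0\qquad\text{and}\qquad f_\rho[\gamma]=\alpha_\gamma(\rho)\ \text{ for all }\gamma\neq1.\]
Moreover $W\subset\cM^+$. In particular $\cM$ is open in $\sT\cF$, and so is an analytic manifold.
\end{proposition}

\begin{proof}
Let $(c,d)$ be the bottom row of $\varrho(x_0)$, and consider the Schottky potential
\[r_\varrho(x):=-\log\big(\varrho(x_0)'(\xi_\varrho(\sigma x))\big)=\log\big((c\,\xi_\varrho(\sigma x)+d)^2\big).\]
It is well defined because $\xi_\varrho(x)\neq\infty$. The logarithm is analytic on the open set of positive functions in the Banach algebra $\cC_\theta$, so $\varrho\mapsto r_\varrho$ is analytic. Lemma \ref{limit} and the chain rule give $r_\varrho[\gamma]=\ell_\gamma(\varrho)$. For $\rho=(\varrho,u)$, let $\psi_\rho\in\cC_\theta$ be the derivative of $\varrho\mapsto r_\varrho$ in the direction $u$. Then $\psi_\rho$ is analytic in $\rho$, and $\psi_\rho[\gamma]=\alpha_\gamma(\rho)$ by \eqref{GM}. For any $N$, the same is true of the average
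\[f_\rho:=\frac1N\sum_{j=0}^{N-1}\psi_\rho\circ\sigma^j.\]

It remains to choose $N$. By \eqref{proper} and Lemma \ref{limit}, there is $\varepsilon>0$ with $\alpha_\gamma(\rho_0)\geqslant\varepsilon|\gamma|$ for all $\gamma\neq1$. Given $x\in\Sigma$ and $N\geqslant2$, pick a letter $p$ other than $x_0^{-1}$ and $x_{N-2}^{-1}$. The word $\gamma=x_0\cdots x_{N-2}\,p$ is cyclically reduced, and its periodic point shares its first $N-1$ letters with $x$. If $L$ is the Lipschitz constant of $\psi_{\rho_0}$, it follows that
\[Nf_{\rho_0}(x)\geqslant\psi_{\rho_0}[\gamma]-\frac{L}{1-\theta}\geqslant\varepsilon N-\frac{L}{1-\theta}.\]
Fix $N$ for which the right side is positive. Then $f_\rho>0$ for all $\rho$ in a neighbourhood $W$ of $\rho_0$. On $W$ we have $\alpha_\gamma(\rho)/\ell_\gamma(\varrho)\geqslant\min f_\rho/\max r_\varrho>0$, so $W\subset\cM^+$.
\end{proof}

\subsection{Deformation of the trace}\label{sec:trace}

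This subsection proves statement (B). It does not use the previous two.

\begin{lemma}\label{key}
Let $\varrho_{s,t}$ be a smooth family of Schottky representations, defined for $(s,t)$ near $(0,0)$. Suppose that $\partial_s\partial_t\ell_\gamma=0$ at $(0,0)$ for every $\gamma\neq1$. Then
\[\partial_s\ell_\gamma\cdot\partial_t\ell_\gamma=0\quad\text{at }(0,0)\text{ for every }\gamma\neq1.\]
\end{lemma}

\begin{proof}
Subscripts $s$ and $t$ will denote derivatives, and all identities involving them are evaluated at $(0,0)$. Let $\tau=\pm2\cosh(\ell/2)$ be the trace of any non-trivial element. Since $\ell_{st}=0$, we have $4\tau_{st}=\tau\,\ell_s\ell_t$. Also $4\tau_s\tau_t=(\tau^2-4)\,\ell_s\ell_t$. Hence
\begin{equation}\label{ode}
(\tau^2-4)\,\tau_{st}-\tau\,\tau_s\tau_t=0.
\end{equation}
This equation does not depend on the sign of $\tau$.

Now fix $\gamma\neq1$, write $\ell:=\ell_\gamma$, and choose $\eta$ not commuting with $\gamma$. After a conjugation depending smoothly on $(s,t)$,
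\[\varrho_{s,t}(\gamma)=\pm\diag(e^{\ell/2},e^{-\ell/2}),\qquad
\varrho_{s,t}(\eta)=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad bc\neq0.\]
For $m\in\mathbb{Z}$ put
\[\tau:=ae^{m\ell/2}+de^{-m\ell/2},\qquad\delta:=ae^{m\ell/2}-de^{-m\ell/2}.\]
Up to sign, $\tau$ is the trace of the non-trivial element $\gamma^m\eta$. So $|\tau|>2$, and \eqref{ode} holds for every $m$. Differentiating gives
\[\tau_s=\frac m2\,\ell_s\delta+E_1,\qquad
\tau_t=\frac m2\,\ell_t\delta+E_2,\qquad
\tau_{st}=\frac{m^2}4\,\ell_s\ell_t\tau+mE_3+E_4,\]
where each $E_i$ is a linear combination of $e^{m\ell/2}$ and $e^{-m\ell/2}$ with coefficients independent of $m$. The left side of \eqref{ode} is therefore a linear combination of the sequences
\[m\longmapsto m^ie^{jm\ell/2},\qquad i\in\{0,1,2\},\quad j\in\{\pm1,\pm3\}.\]
As $\ell>0$, these sequences have pairwise different orders of growth, so they are linearly independent. Hence the terms with $i=2$ sum to zero on their own. Since $\tau^2-\delta^2=4ad$ and $ad-bc=1$, this says
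\[0=\frac{m^2}4\,\ell_s\ell_t\,\tau\,(\tau^2-4-\delta^2)=m^2\,\ell_s\ell_t\,\tau\,bc.\]
Taking $m=1$ gives $\ell_s\ell_t=0$.
\end{proof}

\begin{proposition}\label{rigid}
Let $\rho=(\varrho,u)\in\cM$ and let $V$ be tangent to $\sT\cF$ at $\rho$. If $\sD\alpha_\gamma(V)=0$ for all $\gamma\neq1$, then $V=0$.
\end{proposition}

\begin{proof}
In a chart of $\cF$, the vector $V$ is the velocity at $t=0$ of a path $\rho_t=(\varrho+tv,\,u+tw)$. Put $\varrho_{s,t}:=\varrho+tv+s(u+tw)$. By \eqref{GM}, the value of $\partial_s\ell_\gamma$ at $(0,t)$ is $\alpha_\gamma(\rho_t)$. So at $(0,0)$ we have
\[\partial_s\ell_\gamma=\alpha_\gamma(\rho),\qquad\partial_t\ell_\gamma=\sD\ell_\gamma(v),\qquad\partial_s\partial_t\ell_\gamma=\sD\alpha_\gamma(V)=0.\]
By Theorem \ref{GLM}, $\alpha_\gamma(\rho)\neq0$. Lemma \ref{key} thus gives $\sD\ell_\gamma(v)=0$ for all $\gamma\neq1$, and $v=0$ by Lemma \ref{span}. Now $\rho_t=(\varrho,u+tw)$, so $\sD\ell_\gamma(w)=\sD\alpha_\gamma(V)=0$ for all $\gamma\neq1$. A second use of Lemma \ref{span} gives $w=0$.
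\end{proof}

\section{Properties of the pressure metric}\label{sec:pressure}

All the remaining assertions are local. We work on an open set $W\subset\cM^+$ with functions $f_\rho$ as in Proposition \ref{potential}.

\subsection{The thermodynamic mapping}

By Theorem \ref{thermo}(3), the entropy $h_\rho$ exists, is positive, and is the unique solution of $\cP(-hf_\rho)=0$. The derivative of the left side in $h$ is $-\int f_\rho\,d\mu_{-hf_\rho}<0$. By the implicit function theorem $h_\rho$ is analytic in $\rho$, and so is the \emph{thermodynamic mapping}
\[\rho\longmapsto\phi_\rho:=-h_\rho f_\rho\in\cC_\theta.\]
Write $\mu_\rho$ for the equilibrium state of $\phi_\rho$. Theorem \ref{thermo}(3) also shows that $I(\rho,\rho')$ exists for $\rho,\rho'\in W$ and that
\begin{equation}\label{J}
J_\rho(\rho')=\frac{\int\phi_{\rho'}\,d\mu_\rho}{\int\phi_\rho\,d\mu_\rho}=\frac{\sD\cP_{\phi_\rho}(\phi_{\rho'})}{\sD\cP_{\phi_\rho}(\phi_\rho)}.
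\end{equation}
In particular $J$ is analytic on $W\times W$.

\subsection{Vectors with pressure norm zero}

\begin{proposition}\label{null}
The point $\rho$ is a critical point of $J_\rho$. The form $\tP$ is analytic and positive semi-definite, and $\tP(V,V)=0$ if and only if $\sD(h\alpha_\gamma)(V)=0$ for all $\gamma\neq1$.
\end{proposition}

\begin{proof}
Let $\rho_t$ be a smooth path through $\rho$ with velocity $V$ at $t=0$, and let $\dot\phi$ and $\ddot\phi$ be the first two derivatives of $\phi_{\rho_t}$ there. Differentiating $\cP(\phi_{\rho_t})=0$ once and twice gives
\[\int\dot\phi\,d\mu_\rho=0,\qquad\int\ddot\phi\,d\mu_\rho+\sD^2\cP_{\phi_\rho}(\dot\phi,\dot\phi)=0.\]
By \eqref{J}, the first equation says that $\rho$ is a critical point of $J_\rho$. So the Hessian $\tP_\rho$ is well defined, and it is analytic in $\rho$ because $J$ is analytic. The second equation says that
\[\tP_\rho(V,V)=\frac{\sD^2\cP_{\phi_\rho}(\dot\phi,\dot\phi)}{h_\rho\int f_\rho\,d\mu_\rho}.\]
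The denominator is positive and $\dot\phi[\gamma]=-\sD(h\alpha_\gamma)(V)$, so the remaining claims follow from Theorem \ref{thermo}(2).
\end{proof}

\subsection{Riemannian metric on the Margulis multiverse}

For $c>0$ the rescaling $(\varrho,u)\mapsto(\varrho,cu)$ preserves $\cM^+$. It multiplies each $\alpha_\gamma$ by $c$, and hence divides the entropy by $c$. Its derivative at $c=1$ is thus a vector field $Z$ with
\begin{equation}\label{euler}
\sD h(Z)=-h\neq0,\qquad\sD(h\alpha_\gamma)(Z)=0\ \text{ for all }\gamma\neq1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main1}]
By Proposition \ref{potential}, $\cM$ is an analytic manifold. By \eqref{euler}, the analytic function $h$ has no critical point. So $\cM_k$ is an analytic hypersurface with tangent space $\ker\sD h$. By Proposition \ref{null}, the restriction of $\tP$ to $\cM_k$ is analytic and positive semi-definite. If $V\in\ker\sD h$ and $\tP(V,V)=0$, the same proposition gives $k\,\sD\alpha_\gamma(V)=0$ for all $\gamma\neq1$. Hence $V=0$ by Proposition \ref{rigid}.
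\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By \eqref{euler}, $\sT_\rho\cM=\ker\sD h\oplus\R Z$. The form $\tP$ is positive definite on the first summand by Theorem \ref{main1}. By \eqref{euler} and Proposition \ref{null}, $\tP(Z,Z)=0$. Since $\tP$ is semi-definite, $Z$ lies in its kernel. So the kernel is $\R Z$ and the signature is $(\dim\cM-1,0)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} R. Bowen, \emph{Periodic orbits for hyperbolic flows}, Amer. J. Math. \textbf{94} (1972), 1--30.

\bibitem{Br} M. Bridgeman, \emph{Hausdorff dimension and the Weil--Petersson extension to quasifuchsian space}, Geom. Topol. \textbf{14} (2010), 799--831.

\bibitem{BCLS} M. Bridgeman, R. Canary, F. Labourie and A. Sambarino, \emph{The pressure metric for Anosov representations}, Geom. Funct. Anal. \textbf{25} (2015), 1089--1179.

\bibitem{BCS} M. Bridgeman, R. Canary and A. Sambarino, \emph{An introduction to pressure metrics for higher Teichm\"uller spaces}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 2001--2035.

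\bibitem{BT} M. Bridgeman and E. Taylor, \emph{An extension of the Weil--Petersson metric to quasi-Fuchsian space}, Math. Ann. \textbf{341} (2008), 927--943.

\bibitem{Bu} J. Button, \emph{All Fuchsian Schottky groups are classical Schottky groups}, Geom. Topol. Monogr. \textbf{1} (1998), 117--125.

\bibitem{CD} V. Charette and T. Drumm, \emph{Strong marked isospectrality of affine Lorentzian groups}, J. Differential Geom. \textbf{66} (2004), 437--452.

\bibitem{DGK} J. Danciger, F. Gu\'eritaud and F. Kassel, \emph{Geometry and topology of complete Lorentz spacetimes of constant curvature}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016), 1--56; arXiv:1306.2240.

\bibitem{FG} D. Fried and W. Goldman, \emph{Three-dimensional affine crystallographic groups}, Adv. Math. \textbf{47} (1983), 1--49.

\bibitem{Gh0} S. Ghosh, \emph{Anosov structures on Margulis spacetimes}, Groups Geom. Dyn. \textbf{11} (2017), 739--775.

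\bibitem{Gh1} S. Ghosh, \emph{The pressure metric on the Margulis multiverse}, Geom. Dedicata \textbf{193} (2018), 1--30; arXiv:1505.00534.

\bibitem{Gh2} S. Ghosh, \emph{Margulis multiverse: infinitesimal rigidity, pressure form and convexity}, Trans. Amer. Math. Soc. (2023), doi:10.1090/tran/8864; arXiv:1907.12348.

\bibitem{Go} W. Goldman, \emph{The Margulis invariant of isometric actions on Minkowski $(2+1)$-space}, in: Rigidity in Dynamics and Geometry, Springer, 2002.

\bibitem{GL} W. Goldman and F. Labourie, \emph{Geodesics in Margulis spacetimes}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 643--651.

\bibitem{GLM} W. Goldman, F. Labourie and G. Margulis, \emph{Proper affine actions and geodesic flows of hyperbolic surfaces}, Ann. of Math. \textbf{170} (2009), 1051--1083.

\bibitem{GM} W. Goldman and G. Margulis, \emph{Flat Lorentz 3-manifolds and cocompact Fuchsian groups}, Contemp. Math. \textbf{262} (2000), 135--145.

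\bibitem{Ma} G. Margulis, \emph{Free completely discontinuous groups of affine transformations}, Dokl. Akad. Nauk SSSR \textbf{272} (1983), 785--788.

\bibitem{Mc} C. McMullen, \emph{Thermodynamics, dimension and the Weil--Petersson metric}, Invent. Math. \textbf{173} (2008), 365--425.

\bibitem{PP} W. Parry and M. Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque \textbf{187--188} (1990).

\bibitem{Po} M. Pollicott, \emph{Symbolic dynamics for Smale flows}, Amer. J. Math. \textbf{109} (1987), 183--200.

\bibitem{Ru1} D. Ruelle, \emph{Thermodynamic Formalism}, Addison-Wesley, 1978.

\bibitem{Ru2} D. Ruelle, \emph{Repellers for real analytic maps}, Ergodic Theory Dynam. Systems \textbf{2} (1982), 99--107.

\end{thebibliography}

\end{document}
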